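\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\calN}{\mathcal{N}}

\title[A length formula and Traverso's isogeny conjecture]{A length formula
for Dieudonn\'e modules and Traverso's isogeny conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf ABSTRACT.} Let $H$ be a $p$-divisible group of codimension
$c\ge 1$ and dimension $d\ge 1$ over an algebraically closed field of
characteristic $p$. Nicole and Vasiu proved that the truncation of $H$ of
level $j=\lceil\frac{cd}{c+d}\rceil$ determines $H$ up to isogeny, and that no
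lower level works for all $H$. We give a short proof by linear algebra. After
a change of scalars to suitable noncommutative discrete valuation rings, the
Dieudonn\'e module of $H$ has finite length. The lengths determine the Newton
polygon, and they are so small that $p^j$ annihilates the resulting modules.

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and integers
$c,d\ge 1$. Throughout, $H$ is a $p$-divisible group over $k$ whose codimension
is $c$ and whose dimension is $d$, and $\calN_H$ is its Newton polygon. The
{\it isogeny cutoff} $b_H$ is the least $n\ge 1$ such that every $p$-divisible
group $H'$ over $k$ with $H'[p^n]\cong H[p^n]$ is isogenous to $H$. Such an
$H'$ again has codimension $c$ and dimension $d$, as these numbers can be read
from $H'[p]$. The following bound was proposed by Traverso (see
\cite[\S40, Conj.~5]{Tr}).

\begin{con}\label{con}
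For every $H$ we have $b_H\le\lceil\frac{cd}{c+d}\rceil$.
\end{con}

This note gives a new proof of its sharp form, which is due to Nicole and
Vasiu (see \cite[Thm.~1.2]{NV}).

\begin{thm}\label{main}
Let $b_{c,d}$ be the least $n\ge 1$ such that any two $p$-divisible groups
$H,H'$ over $k$ of codimension $c$ and dimension $d$ with
$H[p^n]\cong H'[p^n]$ are isogenous. Then $b_{c,d}=\lceil\frac{cd}{c+d}\rceil$.
\end{thm}

The proof in \cite{NV} starts from the case of $a$-number at most $1$, which
goes back to Traverso. It reaches the general case through Oort's deformation
to $a$-number at most $1$ with constant Newton polygon \cite[Prop.~2.8]{Oo1},
Illusie's lifting theorem \cite[Thm.~4.4]{Il}, Grothendieck's specialization
theorem, and an induction on Newton polygons. Lau, Nicole, and Vasiu later
refined the bound in terms of $\calN_H$ (see \cite[Thm.~1.2]{LNV}). Their paper
contains two routes to upper bounds for $b_H$. One is a semicontinuity theorem,
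proved with displays and the purity of Newton strata (see
\cite[Thm.~3.8]{LNV}). The other combines an estimate for isogenies to minimal
groups (see \cite[Thm.~1.5]{LNV}) with Oort's theorem on such groups
\cite{Oo2}. It gives $b_H\le 1+\lfloor\calN_H(c)\rfloor$, which misses
Conjecture~\ref{con} by $1$ when $H$ is isoclinic and $c+d$ divides $cd$.

The proof below uses only classical Dieudonn\'e theory over $k$ and the
Dieudonn\'e--Manin classification. It needs no families, no minimal groups, and
no reduction to a special case. For each rational $\lambda\in(0,1)$ we map the
Dieudonn\'e ring to a noncommutative discrete valuation ring in which $F$, $V$,
and $p$ have valuations proportional to $\lambda$, $1-\lambda$, and $1$. We
then compute the length of the base change of the Dieudonn\'e module.

The tools have a long history. Twisted series and roots of $p$ belong to the
classical theory of slopes (cf.\ \cite{Ma} and \cite[Ch.~IV]{De}), and
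valuations that give $F$ the weight $\lambda$ are used in \cite{LNV}. The
function of $\lambda$ that we obtain is essentially the Legendre transform of
$\calN_H$. This transform is known to be the growth rate of the orders of
certain finite subgroups as the level tends to infinity (see
\cite[Cor.~3.5]{Ya}; cf.\ \cite[Ch.~IV, \S7]{De}). The point here is to realize
each value as the exact length of one module, since a length also bounds an
annihilator.

Section~2 proves the length formula (Corollary~\ref{formula}). Section~3
deduces Theorem~\ref{main}. For the lower bound we use the two groups of
\cite[Exa.~3.2]{NV}, which we tell apart by their lengths (Example~\ref{sharp}).
Remark~\ref{refined} recovers the refined upper bound of \cite{LNV}.

\section{The length formula}

Put $r:=c+d$ and $j:=\lceil\frac{cd}{r}\rceil$. Write $W$ for the Witt ring of
$k$ and $\sigma$ for its Frobenius automorphism. The Dieudonn\'e ring $E$ is
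generated by $W$, $F$, and $V$, subject to $FV=VF=p$, $Fx=\sigma(x)F$, and
$Vx=\sigma^{-1}(x)V$ for $x\in W$. The monomials $1,F^i,V^i$ with $i\ge 1$ form
a $W$-basis of $E$. All modules are left modules. We use the following two
classical results (see \cite[Chs.~III and IV]{De} and \cite[Ch.~II]{Ma}).

\medskip
$\bullet$ {\it Dieudonn\'e theory.} The category of $p$-divisible groups over
$k$ is anti-equivalent to the category of $E$-modules that are free of finite
rank over $W$. The module $M$ of $H$ has rank $r$, and $\dim_k M/FM=d$. If $M'$
is the module of $H'$, then $H[p^n]\cong H'[p^n]$ if and only if
$M/p^nM\cong M'/p^nM'$ as $E$-modules. Isogenies $H\to H'$ correspond to
injections $M'\to M$ with cokernel of finite length over $W$.

\smallskip
$\bullet$ {\it The Dieudonn\'e--Manin classification.} There are pairs
$(c_1,d_1),\ldots,(c_m,d_m)$ of coprime non-negative integers, unique up to
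order, such that $H$ is isogenous to the $p$-divisible group with Dieudonn\'e
module
\begin{equation}\label{DM}
\bigoplus_{i=1}^m E/E(F^{c_i}-V^{d_i}).
\end{equation}
They satisfy $\sum_i c_i=c$ and $\sum_i d_i=d$.

\medskip
The pair $(c_i,d_i)$ contributes to $\calN_H$ the slope
$\alpha_i:=\frac{d_i}{c_i+d_i}$ with multiplicity $c_i+d_i$.

\begin{dfn}\label{ring}
Let $0<a<N$ be integers. Adjoin to $W$ an element $\pi$ with $\pi^N=p$, and
extend $\sigma$ by $\sigma(\pi)=\pi$. Let
$$R=R_{a,N}:=\Bigl\{\sum_{i\in\mathbb Z}x_iT^i\ \Big|\ x_i\in W[\pi],\
x_i\to 0\text{ as }i\to-\infty\Bigr\},$$
with multiplication determined by $Tx=\sigma(x)T$ for $x\in W[\pi]$. In other
words, $R$ is the inverse limit of the twisted Laurent series rings
$(W[\pi]/\pi^t)((T;\sigma))$. We extend the inclusion $W\subset R$ to a ring
homomorphism $E\to R$ by
$$F\mapsto\pi^aT,\qquad V\mapsto\pi^{N-a}T^{-1}.$$
\end{dfn}

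The element $\pi$ is central in $R$ and is not a zero divisor, $R$ is
$\pi$-adically complete, and $R/\pi R=k((T;\sigma))$ is a division ring. Hence
each nonzero $x=\sum x_iT^i\in R$ is a unit times $\pi^{v(x)}$, where $v(x)$ is
the least $\pi$-adic valuation of a coefficient $x_i$. It follows that
$R[1/\pi]$ is a division ring and that the nonzero left ideals of $R$ are the
$\pi^tR$. Write $\ell$ for the length of an $R$-module. Then
$\ell(R/Rx)=v(x)$. As $R/\pi R$ is the only simple module, {\it a module of
length at most $t$ is annihilated by $\pi^t$}.

For an $r\times r$ matrix $A$ over $R$, let
$\delta(A):=\ell(R^r/R^rA)\in\{0,1,\ldots,\infty\}$, where $R^r$ is the module
of row vectors. We apply $\delta$ to matrices over $E$ through $E\to R$. It is
the valuation of Dieudonn\'e's determinant \cite{Di}, but we need only the
following property.

\begin{fact}\label{additive}
We have $\delta(AB)=\delta(A)+\delta(B)$.
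\end{fact}

\begin{proof}
Consider $R^rAB\subseteq R^rB\subseteq R^r$. If $x\mapsto xB$ is injective,
then $R^rB/R^rAB\cong R^r/R^rA$ and the lengths add up. Otherwise $x\mapsto xB$
is not surjective over the division ring $R[1/\pi]$. Then no power of $\pi$
annihilates $R^r/R^rB$, and both sides are infinite.
\end{proof}

As $pM\subseteq FM\subseteq M$, we can choose a $W$-basis $f_1,\ldots,f_r$ of
$M$ such that $f_1,\ldots,f_c,pf_{c+1},\ldots,pf_r$ is a basis of $FM$. The
preimages of the latter elements under the bijection $F\colon M\to FM$ form a
basis $e_1,\ldots,e_r$ of $M$, and
\begin{equation}\label{relations}
Fe_i=f_i\quad(i\le c),\qquad e_i=Vf_i\quad(i>c).
\end{equation}
View $e=(e_i)$ and $f=(f_i)$ as columns, and write $f=Ue$ with
$U\in\mathrm{GL}_r(W)$. Then $Fe=Ae$, and \eqref{relations} reads $Pe=0$, where
$$A:=\diag(I_c,pI_d)\,U,\qquad P:=\diag(FI_c,I_d)-\diag(I_c,VI_d)\,U.$$
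The next presentation is familiar from the theory of displays (cf.\ \cite{Zi}).

\begin{lem}\label{presentation}
We have $M\cong E^r/E^rP$, and $\ell(R\otimes_EM)+ad=\delta(FI_r-A)$.
\end{lem}

\begin{proof}
The module $Q:=E^r/E^rP$ is given by generators $e_1,\ldots,e_r$ and the
relations \eqref{relations}, where $f:=Ue$. These relations imply $Vf_i=pe_i$
for $i\le c$ and $Fe_i=pf_i$ for $i>c$. So the $W$-submodule
$\sum We_i=\sum Wf_i$ of $Q$ is stable under $F$ and $V$, and therefore equals
$Q$. The natural map $Q\to M$ sends the $W$-generators $e_i$ to a $W$-basis, so
it is an isomorphism. Thus $\ell(R\otimes_EM)=\delta(P)$. Now apply
Fact~\ref{additive} to the identity
$$\diag(I_c,FI_d)\,P=FI_r-A,$$
noting that $\delta(\diag(I_c,FI_d))=d\,v(\pi^aT)=ad$.
\end{proof}

\begin{prop}\label{invariance}
The length $\ell(R\otimes_EM)$ depends only on the isogeny class of $H$.
\end{prop}

\begin{proof}
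An isogeny $H\to H'$ identifies the module $M'$ of $H'$ with a submodule of
$M$, and $H'$ has the same codimension and dimension as $H$. Choose $e'$ and
$A'$ for $M'$ as above. Then $e'=Be$, where $B$ is a matrix over $W$ with
$\det B\ne 0$. Applying $F$ gives $A'B=\sigma(B)A$. As $FB=\sigma(B)F$, we get
$$(FI_r-A')\,B=\sigma(B)\,(FI_r-A).$$
The number $\delta(B)$ is finite, since $R^rB$ contains $p^tR^r$ for large $t$.
It equals $\delta(\sigma(B))$, since $\sigma(B)=TBT^{-1}$. Hence
$\delta(FI_r-A')=\delta(FI_r-A)$ by Fact~\ref{additive}, and
Lemma~\ref{presentation} finishes the proof.
\end{proof}

\begin{cor}\label{formula}
For $\lambda\in[0,1]$ put
$$s_H(\lambda):=\sum_{i=1}^m\min\{c_i\lambda,\ d_i(1-\lambda)\}.$$
Then $\ell(R_{a,N}\otimes_EM)=N\,s_H(a/N)$ for all integers $0<a<N$.
\end{cor}

\begin{proof}
By Proposition~\ref{invariance} we may assume that $M$ is the module
\eqref{DM}. Its $i$-th summand contributes the length
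$$v\bigl(\pi^{ac_i}T^{c_i}-\pi^{(N-a)d_i}T^{-d_i}\bigr)
=\min\{ac_i,\ (N-a)d_i\};$$
the two terms cannot cancel, because $c_i\ne-d_i$.
\end{proof}

\section{The proof of Theorem \ref{main}}

\subsection{The upper bound}\label{upper}
The minimum of two numbers is at most any weighted average of them. Hence for
all $\lambda\in[0,1]$ we have
$$s_H(\lambda)\le\min\{c\lambda,\ d(1-\lambda)\}
\le\frac dr\cdot c\lambda+\frac cr\cdot d(1-\lambda)=\frac{cd}{r}\le j.$$
By Corollary~\ref{formula}, the module $R_{a,N}\otimes_EM$ has length at most
$Nj$. It is therefore annihilated by $\pi^{Nj}=p^j$, which means that
\begin{equation}\label{truncation}
R_{a,N}\otimes_EM\cong R_{a,N}\otimes_E(M/p^jM).
\end{equation}

Let $H'$ have codimension $c$ and dimension $d$, and suppose that
$H'[p^j]\cong H[p^j]$. Applying \eqref{truncation} and Corollary~\ref{formula}
to both groups, we see that $s_H$ and $s_{H'}$ agree at all rational points of
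$(0,1)$. By continuity, $s_H=s_{H'}$.

The $i$-th summand of $s_H$ is zero if $(c_i,d_i)$ is $(1,0)$ or $(0,1)$.
Otherwise it is piecewise linear with one corner, at $\lambda=\alpha_i$, where
its derivative drops by $c_i+d_i$. So the multiplicity of any $\alpha\in(0,1)$
as a slope of $\calN_H$ is the drop of the derivative of $s_H$ at $\alpha$.
Thus $H$ and $H'$ have the same pairs $(c_i,d_i)$ with $c_id_i\neq 0$. By
$\sum c_i=c$ and $\sum d_i=d$, they also have the same number of pairs $(1,0)$
and of pairs $(0,1)$. Hence they are isogenous, and $b_{c,d}\le j$.

\subsection{The lower bound}
For each integer $n$ with $1\le n<j$, Example~\ref{sharp} gives two
non-isogenous $p$-divisible groups of codimension $c$ and dimension $d$ whose
truncations of level $n$ are isomorphic. Therefore $b_{c,d}=j$. \qed

\begin{exa}[cf.\ {\cite[Exa.~3.2]{NV}}]\label{sharp}
Let $1\le n<j$, so that $rn<cd$. For $\epsilon\in\{0,p^n\}$ put
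$$\psi_\epsilon:=F^c-V^d-\epsilon,\qquad M_\epsilon:=E/E\psi_\epsilon.$$
Give $F$ degree $1$ and $V$ degree $-1$. The left ideal $E\psi_\epsilon$ is
spanned over $W$ by the elements
\begin{align*}
F^i\psi_\epsilon&=F^{c+i}+(\text{terms of degrees in }[-d,\,c+i-1])
&&(i\ge 0),\\
-V^i\psi_\epsilon&=V^{d+i}+(\text{terms of degrees in }[-d-i+1,\,c-1])
&&(i\ge 1).
\end{align*}
By triangularity, these elements and the $r$ monomials of degrees in $[-d,c-1]$
together form a $W$-basis of $E$. So $M_\epsilon$ is free of rank $r$ over $W$.
As $p$ divides $\epsilon$, the space $M_\epsilon/FM_\epsilon$ has $k$-basis
$1,V,\ldots,V^{d-1}$. Thus $M_\epsilon$ is the module of a $p$-divisible group
$H_\epsilon$ of codimension $c$ and dimension $d$. Since
$\psi_0\equiv\psi_{p^n}$ modulo $p^n$, we have $H_0[p^n]\cong H_{p^n}[p^n]$.

Take $(a,N)=(d,r)$. Then
$$\ell(R\otimes_EM_\epsilon)=v\bigl(\pi^{cd}(T^c-T^{-d})-\epsilon\bigr)=
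\begin{cases}cd&\text{if }\epsilon=0,\\ rn&\text{if }\epsilon=p^n.\end{cases}$$
By Proposition~\ref{invariance}, $H_0$ and $H_{p^n}$ are not isogenous.
\end{exa}

\begin{rmk}\label{refined}
The length formula also gives the upper bound of \cite[Thm.~1.2]{LNV}. Let
$\beta_1\le\cdots\le\beta_r$ be the slopes of $\calN_H$, repeated according to
their multiplicities, and let $n\ge 1$. The bound says that {\it $b_H\le n$ if
$n>\calN_H(c)$, or if $n=\calN_H(c)$ and $\beta_c=\beta_{c+1}$}. To prove it,
note that
$$s_H(\lambda)=\sum_{t=1}^r\min\{\lambda,\beta_t\}-d\lambda
\le\beta_1+\cdots+\beta_c=\calN_H(c),$$
with equality only if $\beta_c\le\lambda\le\beta_{c+1}$. Under either
hypothesis we thus have $s_H(\lambda)<n$ for all $\lambda$ with at most one
exception.

Suppose that $H'[p^n]\cong H[p^n]$ and $s_H(a/N)<n$. Put $X:=R_{a,N}\otimes_EM$
and $X':=R_{a,N}\otimes_EM'$. Then $X'/\pi^{Nn}X'\cong X/\pi^{Nn}X=X$ has length
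less than $Nn$, so $\pi^tX'=\pi^{t+1}X'$ for some $t<Nn$. As $X'$ has finite
length, this forces $\pi^tX'=0$, whence $X'\cong X$. So $s_H$ and $s_{H'}$ agree
on a dense subset of $[0,1]$, and $H'$ is isogenous to $H$ as in
Subsection~\ref{upper}.
\end{rmk}

\end{document}
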